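# A short proof that the conformal block divisors of $\mathrm{Vir}_{2k+1,2}$ are zero or ample, for every $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi proved that the conformal block divisors on $\overline M_{g,n}$ attached to nontrivial simple modules of $\mathrm{Vir}_{2k+1,2}$ are zero or F-ample. With computer assistance, he proved that they are zero or ample for $k\le 8$. We give a short proof, by hand, that they are zero or ample for every $k$.

## 1. The result

We work over $\mathbb C$, with $\mathbb Q$-divisors. Let $k\ge2$ and let $V=\mathrm{Vir}_{2k+1,2}$, whose simple modules are $W_1=V,W_2,\dots,W_k$. Simple modules $W^1,\dots,W^n$ determine a vector bundle of coinvariants $\mathbb V_{g,n}(V,W^\bullet)$ on $\overline{\mathcal M}_{g,n}$, with first Chern class $\mathbb D_{g,n}(V,W^\bullet)$. The *conformal block divisor* is $-\mathbb D_{g,n}(V,W^\bullet)$.

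**Previous results.** Choi [Ch, Theorem 1.1] proved that this divisor is F-nef, that is, nonnegative on all one-dimensional boundary strata. When all $W^i$ are nontrivial, he proved that it is zero or F-ample, and that it is zero or ample if $k\le8$. His proof uses:

- a four-case degree computation on $\overline M_{0,4}$;
- case analyses of fusion products and of F-curves;
- the F-conjecture for $g+n\le7$ and the Gibney–Keel–Morrison reduction to genus zero;
- estimates for $n\ge4k-4$, and a computer check of the remaining cases, which takes about 13 hours for $k=8$.

He also gave a computer-free proof for $k\le4$. For arbitrary $k$ he treated the genus zero divisors with $W^i=W_{s_i}$ and $\sum(s_i-1)\le2k-2$ [Ch, Theorem 1.2]. Later positivity results [Lu, CL] concern other families. I know of no earlier proof of the full statement for $k\ge9$, and no computer-free proof for $5\le k\le8$.

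**Theorem.** *Let $k\ge2$ and $2g-2+n>0$, and let $W^1,\dots,W^n$ be simple $V$-modules.*

1. *The divisor $-\mathbb D_{g,n}(V,W^\bullet)$ is nef.*
2. *Suppose that all $W^i$ are nontrivial. Then the divisor is zero if $\mathbb V_{g,n}(V,W^\bullet)$ has rank at most $1$, and ample if the rank is at least $2$.*
3. *In the latter case, if $g=0$, it is a combination of all the boundary divisors with strictly positive coefficients.*

**What is new.** Nef implies F-nef and ample implies F-ample, so this contains [Ch, Theorem 1.1] and removes the bound on $k$. Part 3 proves the conjecture stated in [Ch, §3.2]. The proof uses none of the four ingredients listed above, and no result of [Ch].

We keep the standard induction, also used in [Ch], in which factorization handles curves inside the boundary. The main simplification concerns the other curves. In positive genus, the slope inequality handles them directly. In genus zero, we write down an explicit effective boundary representative.

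## 2. Notation and standard facts

### Modules

Put
$$m=k-1,\qquad \ell=2m+1,\qquad w(t)=t(\ell-t).$$
A *label* is an integer $a$ with $0\le a\le m$. It stands for $W_{a+1}$, so $0$ is the trivial module. The function $w$ is strictly increasing on labels, with $w(0)=0$, $w(1)=2m$ and $w(m)=m(m+1)$.

All simple modules are self-dual. The conformal weights and the central charge are given by
$$h(a)=-\frac{w(a)}{2(\ell+2)},\qquad \frac c2=-\frac{12w(m)-2m}{2(\ell+2)}.$$
The fusion product of $a$ and $b$ has summands $|a-b|,\,|a-b|+2,\dots,a+b$, where a term $t>m$ is read as the label $\ell-t$. See [W].

### Bundles

A *datum* $x=(g;a_1,\dots,a_n)$ is a genus together with a list of labels. We write $(x,b)$ for $x$ with the label $b$ appended. When $2g-2+n>0$, let $r(x)$ be the rank of the bundle, let $E(x)$ be the conformal block divisor, and put $\dim x=3g-3+n$. The letter $x$ always denotes a datum in this range. The ranks $r(0;a_1,a_2,a_3)$ are the fusion multiplicities.

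*Propagation of vacua* [DGT1, Theorem 4.3.1]. The class $E(x,0)$ is the pullback of $E(x)$ under the forgetful map.

*Factorization* [DGT1, Theorem 7.0.1]. A separating boundary divisor is given by a *splitting* $x=y|z$, which distributes the genus and the markings between two data. Each of $y,z$ has positive genus or at least two labels. If $\xi$ is the gluing map, then
$$\begin{aligned}r(x)&=\sum_b r(y,b)\,r(z,b),\\ \xi^*E(x)&=\mathrm{pr}_1^*\sum_b r(z,b)E(y,b)+\mathrm{pr}_2^*\sum_b r(y,b)E(z,b).\end{aligned}\tag{1}$$
For the nonseparating divisor, put $x_b=(g-1;a_1,\dots,a_n,b,b)$. Then
$$r(x)=\sum_b r(x_b),\qquad \xi^*E(x)=\sum_bE(x_b).\tag{2}$$

Call $b$ a *channel* of a boundary divisor $\Delta$ if its term in the corresponding formula for $r(x)$ is nonzero. When $r(x)>0$, let $\langle f\rangle_\Delta$ be the average of $f(b)$ over the channels, weighted by these terms.

*The first Chern class* [DGT2, Corollary 2]. If $r(x)>0$, then $E(x)=\frac{r(x)}{2(\ell+2)}N(x)$, where
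$$N(x)=(12w(m)-2m)\lambda+\sum_iw(a_i)\psi_i-\sum_\Delta\langle w\rangle_\Delta\,\delta_\Delta.\tag{3}$$
Here $\delta_\Delta$ is the boundary class on the stack.

### Divisors on $\overline M_{g,n}$

Write $D\succeq D'$ if $D-D'$ has nonnegative degree on every irreducible curve not contained in the boundary. Nef classes and boundary classes are $\succeq0$. We use three classical facts, for which [ACG] is a general reference.

**(G1)** The class $\kappa=12\lambda+\sum_i\psi_i-\sum_\Delta\delta_\Delta$ is ample [Co].

**(G2)** Let $g=0$. Then $\lambda=0$, and the boundary classes $\delta_{I|J}$ span the Picard group. For $i\ne j$, the class $\psi_i+\psi_j$ is the sum of the $\delta_{I|J}$ that separate $i$ from $j$.

**(G3)** Let $g\ge1$. For $|I|\ge2$, let $\delta_I$ be the boundary class with a genus zero side carrying exactly the markings $I$. Let $\delta'$ be the sum of all other boundary classes. Let $\omega_i$ be the pullback of $\psi$ under the map to $\overline M_{g,1}$ that keeps the $i$th point. Then $\lambda$ and $\omega_i$ are nef, and
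$$\psi_i=\omega_i+\sum_{I\ni i}\delta_I.$$
If $g=1$, then $\omega_i=\lambda$ and $\delta'=\delta_{\rm irr}=12\lambda$. If $g\ge2$, then $\delta'$ is the pullback of the total boundary of $\overline M_g$. The slope inequality [CH, X] then says $(8+4/g)\lambda\succeq\delta'$, so $10\lambda\succeq\delta'$.

### Cut functions

A *cut function* is a function on subsets of $\{1,\dots,n\}$ of the form
$$q(I)=\sum_{i\in I,\ j\notin I}t_{ij},\qquad t_{ij}=t_{ji}\in\mathbb Q.$$
Multiply the relations in (G2) by $t_{ij}$ and add them. This gives $\sum_i q(\{i\})\psi_i=\sum_{I|J} q(I)\delta_{I|J}$. Hence, if $g=0$, $r(x)>0$ and $q(\{i\})=w(a_i)$ for all $i$, then
$$N(x)=\sum_{I|J}\bigl(q(I)-\langle w\rangle_{I|J}\bigr)\,\delta_{I|J}.\tag{4}$$
This way of producing boundary representatives from edge weights, including weights built from a cyclic order, follows Fedorchuk [Fe].

## 3. Channels

Define the *size* and the *excess* of a datum by
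$$|x|=2mg+\sum_ia_i,\qquad e(x)=\begin{cases}|x|-2\max_i a_i&\text{if $|x|$ is even},\\ |x|-\ell&\text{if $|x|$ is odd},\end{cases}$$
with $\max\emptyset=0$. The excess is always even, and
$$|x|\ge2m\ \Rightarrow\ e(x)\ge0,\qquad\qquad |x|\ge2m+2\ \Rightarrow\ e(x)\ge2.\tag{5}$$
Throughout, $T=|x|$. For a splitting $x=y|z$ we write
$$A=|y|,\qquad B=|z|,\qquad \mu=\min(A,B,m).$$
Thus $A+B=T$.

**Lemma 1.**

(a) *$r(x)>0$ if and only if $e(x)\ge0$.*

(b) *If $e(x)\ge0$, the largest channel of any splitting is $\mu$.*

(c) *If $g=0$ and $e(x)=0$, then $r(x)=1$ and $E(x)=0$.*

*Proof.* We begin with two observations about a splitting.

First, if $e(x)\ge0$, then $e(y,\mu)\ge0$ and $e(z,\mu)\ge0$. If $\mu=m$, this follows from (5). Otherwise, say $\mu=A\le B$. Then $(y,\mu)$ has size $2\mu$ and largest label $\mu$. The datum $(z,\mu)$ has size $T$, and its new label satisfies $2\mu\le T$. So both excesses are nonnegative.

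Second, let $g=0$. Call $a$ and $\ell-a$ the *lifts* of a label $a$. Replacing $a$ by $\ell-a$ raises a sum by the positive odd number $\ell-2a$. Therefore $\ell+e(x)$ is the least odd value of $\sum\tilde a_i$ over all choices of lifts $\tilde a_i$. Fix a choice attaining it, with sums $\tilde A$ on $y$ and $\tilde B$ on $z$. Given a label $b$, let $\tilde b$ be its lift with $\tilde A+\tilde b$ odd. Then $\tilde B+(\ell-\tilde b)$ is odd too, so
$$e(y,b)\le\tilde A+\tilde b-\ell,\qquad e(z,b)\le\tilde B-\tilde b.\tag{6}$$
The two right-hand sides add up to $e(x)$.

(a) For $(g,n)=(0,3)$ this restates the fusion rule. The rank is $1$ if $T$ is even and the triangle inequalities hold, or if $T$ is odd and $T\ge\ell$. Otherwise it is $0$.

For $g=0$ and $n\ge4$, choose a splitting and apply (1) and induction on $n$. If $e(x)\ge0$, then $\mu$ is a channel by the first observation. If a channel exists, then $e(x)\ge0$ by (6).

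For $g\ge1$, we have $e(x)\ge0$ by (5). Since $|x_m|=|x|\ge2m$, induction on $g$ gives $r(x)\ge r(x_m)>0$.

(b) By (a) and the first observation, $\mu$ is a channel. If $b>A$, then $A+b<2b<\ell$, so $e(y,b)<0$. Similarly, $b>B$ gives $e(z,b)<0$.

(c) The case $n=3$ is clear, so let $n\ge4$. We have $\tilde A+\tilde B=\ell$. For any channel $b$, (6) forces $\tilde b=\tilde B$ and $e(y,b)=e(z,b)=0$. Thus each splitting has just one channel, and $r(x)=1$ by induction. This channel has $w(b)=\tilde A\tilde B$. Taking $t_{ij}=\tilde a_i\tilde a_j$, we get $q(\{i\})=w(a_i)$, and every coefficient in (4) vanishes. ∎

Call $x$ *good* if $\dim x>0$, $e(x)\ge2$ and all its labels are nonzero. We also declare $(1;0)$, the genus one datum with a single trivial label, to be good. It has no splittings.

**Lemma 2.** *Let $x$ be good and let $x=y|z$ be a splitting.*

(a) *The label $b=\min(A-2,B,m)$ is a channel, and $(y,b)$ is good unless $\dim(y,b)=0$.*

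(b) *Some channel is smaller than $\mu$.*

*Proof.* Since the labels are nonzero, $A,B\ge2$.

(a) We check the excesses and apply Lemma 1(a).

- Suppose $b=m$. Then $|(y,b)|\ge2m+2$ and $|(z,b)|\ge2m$. By (5), $e(y,b)\ge2$ and $e(z,b)\ge0$.
- Suppose $b=B$. Then $|(y,b)|=T$ and $2b\le T-2$, so $e(y,b)\ge2$. Also $e(z,b)=0$.
- Suppose $b=A-2$. Then $|(z,b)|=T-2$ and $2b\le T-2$, so $e(z,b)\ge0$. The datum $(y,b)$ has size $2A-2$ and labels at most $A-1$, so $e(y,b)\ge0$. If $\dim(y,b)>0$, then $y$ has positive genus or at least three labels. In that case its labels are at most $A-2$, so $e(y,b)\ge2$.

Finally, suppose $b=0$ and $\dim(y,b)>0$. Then $A=2$, which forces $(y,b)=(1;0)$. This datum is good.

(b) By symmetry, assume $A\le B$. If $A\le m+1$, the channel in (a) is $A-2<\mu$. Otherwise $\mu=m$, and $m-1$ is a channel by (5). ∎

**Lemma 3.** *Suppose all labels of $x$ are nonzero. If $x$ is good, then $r(x)\ge2$. Otherwise $r(x)\le1$ and $E(x)=0$.*

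*Proof.* Let $g=0$. If $x$ is good, any splitting has at least two channels by Lemmas 1(b) and 2(b). Otherwise $n=3$, where the claim is clear, or $e(x)\le0$, where Lemma 1 applies.

Let $g\ge1$ and $x\ne(1;1)$. Then $T\ge2m+2$, so $x$ is good. By (5), both $m$ and $m-1$ are channels in (2), so $r(x)\ge2$.

The datum $x=(1;1)$ has excess $0$, so it is not good. Here $|x_b|=2b+1$, so the only channel is $m$, and $r(x)=1$. By (3) and (G3),
$$N(x)=\bigl(12w(m)-2m+w(1)-12w(m)\bigr)\lambda=0.\qquad∎$$

## 4. Curves not contained in the boundary

### Genus zero

For $T\ge\ell$, let $G_T$ be the graph on $\mathbb Z/T$ in which two distinct vertices are adjacent when their cyclic distance is at most $m$. For a set $S$ of vertices, let $\partial S$ be the number of edges between $S$ and its complement.

The next lemma also follows from the edge-isoperimetric theorem for powers of cycles [Iso]. We give a direct proof by the familiar operation of splitting off edges.

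**Lemma 4.** *We have $\partial S\ge w\bigl(\min(|S|,T-|S|,m)\bigr)$. If $S$ consists of $s\le m$ consecutive vertices, then $\partial S=w(s)$.*

*Proof.* The graph is $2m$-regular, and $s\le m$ consecutive vertices form a clique. For such a set, $\partial S=2ms-s(s-1)=w(s)$.

We prove the inequality by induction on $T$. If $T=\ell$, the graph is complete and equality holds. If $T>\ell$, then $S$ or its complement has more than $m$ vertices. Delete a vertex $v$ from that side and close up the cycle. This does not change the minimum in the statement.

The resulting graph $G_{T-1}$ is obtained from $G_T$ by replacing each of the $m$ edge-disjoint paths
$$(v-i,\ v,\ v+m+1-i),\qquad 1\le i\le m,$$
by a single edge joining its ends. If the new edge crosses the cut, so did one edge of the path. Hence $\partial S$ does not increase, and the induction hypothesis applies. ∎

**Proposition 5.** *If $x$ is good and $g=0$, then $N(x)$ is a combination of all the boundary classes with strictly positive coefficients.*

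*Proof.* By (4), it suffices to find a cut function with $q(\{i\})=w(a_i)$ for all $i$, and $q(I)>\langle w\rangle_{I|J}$ for every splitting $y|z$. Here $I$ and $J$ are the markings of $y$ and $z$. By Lemmas 1(b) and 2(b),
$$\langle f\rangle_{I|J}<f(\mu)\quad\text{whenever $f$ is strictly increasing on }[0,\mu].\tag{7}$$

*Case $T\ge\ell$.* Divide $\mathbb Z/T$ into arcs of $a_1,\dots,a_n$ consecutive vertices. Let $t_{ij}$ be the number of edges of $G_T$ between the $i$th and $j$th arcs. By Lemma 4 and (7),
$$q(\{i\})=w(a_i),\qquad q(I)\ge w(\mu)>\langle w\rangle_{I|J}.$$

*Case $T\le2m$.* We compare $w(t)$ with $t(T-t)$, as Choi does in [Ch, §3.4]. A trace computation replaces the degree formula and the vanishing theorem used there.

Put $U(x)=\bigl(\bigotimes_i\mathrm{Sym}^{a_i}\mathbb C^2\bigr)^{\mathfrak{sl}_2}$. Decomposing the product of the factors in $I$ into irreducibles gives
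$$U(x)=\bigoplus_{b\le\min(A,B)}U(y,b)\otimes U(z,b).\tag{8}$$
Here $\min(A,B)=\mu$, and all the data on the right again have size at most $2m$. For three labels with sum at most $2m$, the fusion rule is the Clebsch–Gordan rule. Comparing (8) with (1), induction on $n$ shows that $\dim U=r$ for all genus zero data of size at most $2m$.

Let $X_1,X_2,X_3\in\mathfrak{sl}_2$ be the Pauli matrices. The Casimir element $\sum_sX_s^2$ acts on $\mathrm{Sym}^b\mathbb C^2$ by $C(b)=b(b+2)$. Write $X_s^i$ for the action on the $i$th factor, and put $X_s^I=\sum_{i\in I}X_s^i$. The operators $\Omega_{ij}=\sum_sX_s^iX_s^j$ preserve $U(x)$ and have rational eigenvalues. Since $X_s^I+X_s^J$ kills $U(x)$,
$$\sum_s(X_s^I)^2=-\sum_{i\in I,\ j\in J}\Omega_{ij}\quad\text{on }U(x).$$
This also holds when $I$ is a singleton. The left side acts by $C(b)$ on the $b$th summand of (8). Taking traces and dividing by $r(x)$, we obtain a cut function $q_1$ with
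$$q_1(\{i\})=C(a_i),\qquad q_1(I)=\langle C\rangle_{I|J}.$$

Now put $f(t)=t(T-t)$. The weights $a_ia_j$ give a cut function $q_2$ with
$$q_2(\{i\})=f(a_i),\qquad q_2(I)=AB=f(\mu)>\langle f\rangle_{I|J},$$
where (7) applies because $\mu\le T/2$. With $\alpha=(\ell+2)/(T+2)>0$, we have the polynomial identity $w=(\alpha-1)C+\alpha f$. So $q=(\alpha-1)q_1+\alpha q_2$ has the required properties. ∎

### All genera

**Proposition 6.** *If $x$ is good, then $E(x)\succeq\varepsilon\kappa$ for all sufficiently small $\varepsilon>0$.*

*Proof.* We may replace $E(x)$ by its positive multiple $N(x)$. For $g=0$, the claim follows from Proposition 5, since $\kappa$ is a combination of boundary classes.

Let $g\ge1$, and substitute $\psi_i=\omega_i+\sum_{I\ni i}\delta_I$ in (3). The coefficient of $\delta_I$ becomes
$$\gamma_I=\sum_{i\in I}w(a_i)-\langle w\rangle_I.$$
We claim that $\gamma_I>0$. Let $b$ be a channel, so that $b\le\sum_{i\in I}a_i$ by Lemma 1(b). If $b\le a_j$ for some $j\in I$, then $w(b)\le w(a_j)<\sum_{i\in I}w(a_i)$. Otherwise
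$$w(b)=b(\ell-b)\le\sum_{i\in I}a_i(\ell-b)<\sum_{i\in I}w(a_i).$$
This proves the claim.

If $g\ge2$, then $\langle w\rangle_\Delta\le w(m)$ and $10\lambda\succeq\delta'$ give
$$N(x)\succeq 2m^2\lambda+\sum_iw(a_i)\omega_i+\sum_I\gamma_I\delta_I.$$

If $g=1$, then $\omega_i=\lambda$, and $N(x)=\gamma\lambda+\sum_I\gamma_I\delta_I$ with
$$\gamma=12\bigl(w(m)-\langle w\rangle_{\rm irr}\bigr)+\sum_iw(a_i)-2m.$$
If the labels are nonzero, then $\sum w(a_i)>2m$ because $x\ne(1;1)$, so $\gamma>0$. If $x=(1;0)$, all $m+1$ labels are channels of weight one. Since $w(0)=0$, we get $w(m)-\langle w\rangle_{\rm irr}\ge w(m)/(m+1)=m$, so again $\gamma>0$.

In both cases all the displayed coefficients of $N(x)$ are positive. The proposition follows, because $\lambda$, $\omega_i$ and $\delta_I$ are $\succeq0$ and
$$12\lambda+\sum_i\omega_i+\sum_I|I|\,\delta_I\succeq\kappa.\qquad∎$$

## 5. Proof of the Theorem

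We show by induction on $\dim x$ that *$E(x)$ is nef, and is ample if $x$ is good*. Together with Lemma 3 and Proposition 5, this proves all three parts. There is nothing to prove if $\dim x=0$, so let $\dim x>0$.

Suppose $x$ is not good. If its labels are nonzero, then $E(x)=0$ by Lemma 3. Otherwise it has a zero label, which can be forgotten because $\dim x>0$ and $x\ne(1;0)$. By propagation of vacua and induction, $E(x)$ is the pullback of a nef class.

Suppose $x$ is good. We claim that $\xi^*E(x)$ is ample for every gluing map $\xi$ onto a boundary divisor. By induction, all the classes on the right of (1) and (2) are nef. It therefore suffices to find an ample summand on each positive-dimensional factor of the source of $\xi$.

- For a splitting $y|z$, suppose the first factor has positive dimension. Lemma 2(a) gives a label $b$ with $r(z,b)>0$ and $(y,b)$ good. The summand $r(z,b)E(y,b)$ is ample by induction. The second factor is symmetric.
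- For the nonseparating divisor, suppose $\overline M_{g-1,n+2}$ has positive dimension. Then $g\ge2$ or $n\ge2$, so $|x_m|=|x|\ge2m+2$. Thus $x_m$ is good, and $E(x_m)$ is ample by induction.

This proves the claim. There are finitely many gluing maps, so for small $\varepsilon>0$ every $\xi^*(E(x)-\varepsilon\kappa)$ is ample. Hence $E(x)-\varepsilon\kappa$ is nonnegative on every curve contained in the boundary. By Proposition 6, for small $\varepsilon$ it is also nonnegative on every other irreducible curve, so it is nef. Since $\kappa$ is ample, $E(x)$ is ample. ∎

**Remark.** As noted in [Ch], formula (3) defines these divisors over any field. The proof carries over. The identities among tautological classes specialize from characteristic zero, and (G1)–(G3) hold in every characteristic. For the nefness of $\psi$ see [K, Theorem 0.4], and for the slope inequality see [Mo, Theorem 4.1].
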